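# A short proof of Kuijlaars' theorem on polynomials bounded on an equispaced grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars used logarithmic potential theory to find the exact exponential growth rate of polynomials of degree at most $\alpha n$ that are bounded on $n$ equally spaced points. We give a short elementary proof, using only the beta integral, three textbook properties of the Legendre polynomials, and the Cauchy–Schwarz inequality. The proof gives explicit upper and lower bounds, differing by a factor polynomial in $n$, for every degree $1\le d<n$.

## 1. Introduction

Let $E_n$ consist of $n\ge 2$ equally spaced points in $[-1,1]$, including $\pm1$. For $0\le d<n$ put

$$
B(n,d)=\sup_{p\ne 0,\ \deg p\le d}\frac{\|p\|_{[-1,1]}}{\|p\|_{E_n}},
$$

where both norms are uniform norms. Coefficients may be real or complex, as the proof covers both cases. Define

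$$
C(\alpha)=\frac{(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)}{2}.
$$

With $C(1)=\log 2$, this function is continuous on $[0,1]$.

**Theorem 1** (Kuijlaars [7]). *For every $\alpha\in(0,1)$,*

$$
\lim_{n\to\infty}\frac1n\log B(n,\lfloor\alpha n\rfloor)=C(\alpha).
$$

### Previous work

Coppersmith and Rivlin [2] proved bounds of the form $c_1^{d^2/n}\le B(n,d)\le c_2^{d^2/n}$ with absolute constants $c_2>c_1>1$. Erdélyi [6] gave shorter proofs of related inequalities, and Adcock, Platte and Shadrin [1] extended the lower bound to general nodes. These results do not identify the constant in the exponent. Rakhmanov [10] obtained very precise pointwise bounds for polynomials bounded on an equispaced grid, by a much longer analysis.

Theorem 1 was announced in [8] and proved in [7], and I know of no simpler earlier proof. The argument in [7] rests on the theory of constrained equilibrium measures of Rakhmanov [9] and Dragnev and Saff [5], including Rakhmanov's formula for the equilibrium density. It also requires the evaluation of the equilibrium potential, a study of the zeros of the extremal polynomials, a weak\* compactness argument, and the solution of a second extremal problem for measures.

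### What is new

We give a proof that needs none of these ingredients. It yields the following stronger, non-asymptotic statement.

**Theorem 2.** *For all integers $1\le d<n$,*

$$
\frac{1}{e\,n^2}\exp\Big(nC\big(\tfrac{d-1}{n}\big)\Big)\ \le\ B(n,d)\ \le\ (d+1)\exp\Big(nC\big(\tfrac{d+1}{n}\big)\Big).
$$

Theorem 1 follows at once: for $d=\lfloor\alpha n\rfloor$ we have $(d\pm1)/n\to\alpha$, and $C$ is continuous.

The proof uses the known fact that averaging Legendre polynomials against beta densities produces the discrete Chebyshev polynomials, which are orthogonal on the grid. This fact underlies the diagonalization of the Bernstein–Durrmeyer operator (Derriennic [3]) and of the beta/binomial Gibbs sampler (Diaconis, Khare and Saloff-Coste [4]). We prove it in full, by comparing leading coefficients as in [4].

Our contribution is to apply this representation *off* the grid. There it shows that all the discrete Chebyshev polynomials are dominated by their values at a single point, one step beyond the end of the grid. Those values give both bounds in Theorem 2.

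## 2. The proof

Let $L_j(t)=P_j(1-2t)$ be the Legendre polynomial of degree $j$, transferred to $[0,1]$. The only facts we quote, besides Euler's beta integral, are the following [11, §§4.1, 4.3, 7.21]:

$$
L_j(0)=1,\qquad |L_j|\le 1\ \text{ on }[0,1],\qquad \int_0^1L_i(t)L_j(t)\,dt=\frac{\delta_{ij}}{2j+1}. \tag{1}
$$

Fix $n$. For $0\le j<n$ put

$$
R_j=\prod_{i=1}^{j}\sqrt{\frac{n+i}{n-i}},
$$

so that $1=R_0<R_1<\dots<R_{n-1}$. The derivative $C'(s)=\frac12\log\frac{1+s}{1-s}$ is nonnegative and increasing on $[0,1)$, and $\log R_j=\sum_{i=1}^jC'(i/n)$. Comparing this sum with an integral gives

$$
nC\big(\tfrac jn\big)\le\log R_j\le nC\big(\tfrac{j+1}n\big).
$$

To prove Theorem 2, it therefore suffices to show that

$$
\frac{R_{d-1}}{e\,n^2}\le B(n,d)\le (d+1)R_d. \tag{2}
$$

By an affine change of variable, $B(n,d)$ may be computed from any $n$ equally spaced points and the interval they span. We write

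$$
\langle f,g\rangle=\frac1n\sum_{k=1}^n f(k)\overline{g(k)}.
$$

### Step 1. An orthogonal basis

**Lemma.** *For each $0\le j<n$ there is a real polynomial $q_j$ of degree exactly $j$ such that:*

* **(a)** *$q_j(0)=1$, and $|q_j|\le 1$ on $[0,n+1]$;*
* **(b)** *$\langle q_j,r\rangle=0$ for every polynomial $r$ of degree less than $j$;*
* **(c)** *$\langle q_j,q_j\rangle=\dfrac1{(2j+1)R_j^2}$.*

*Proof.* For real $x\in(0,n+1)$ define

$$
q_j(x)=\int_0^1L_j(t)\,\beta_x(t)\,dt,\qquad 
\beta_x(t)=\frac{n!}{\Gamma(x)\,\Gamma(n+1-x)}\,t^{x-1}(1-t)^{n-x}.
$$

By the beta integral, $\beta_x$ is a probability density on $(0,1)$ with moments

$$
\int_0^1t^m\beta_x(t)\,dt=\frac{x(x+1)\cdots(x+m-1)}{(n+1)(n+2)\cdots(n+m)}.
$$

Hence $q_j$ is a polynomial of degree $j$ with constant term $L_j(0)=1$. Its leading coefficient is $a_j/\big((n+1)\cdots(n+j)\big)$, where $a_j$ is the leading coefficient of $L_j$. Since $q_j(x)$ is an average of values of $L_j$, we have $|q_j|\le1$ on $(0,n+1)$, and by continuity on $[0,n+1]$. This proves (a).

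For $0\le m<n$ let $u_m(x)=(x-1)(x-2)\cdots(x-m)$, with $u_0=1$. Then

$$
\frac1n\sum_{k=1}^n u_m(k)\,\beta_k(t)=\sum_{k=1}^n u_m(k)\binom{n-1}{k-1}t^{k-1}(1-t)^{n-k}=u_m(n)\,t^m.
$$

The last equality comes from differentiating the binomial expansion of $(1-t+ts)^{n-1}$ a total of $m$ times in $s$ and setting $s=1$. Multiplying by $L_j(t)$ and integrating gives

$$
\langle q_j,u_m\rangle=u_m(n)\int_0^1L_j(t)\,t^m\,dt. \tag{3}
$$

By (1) this vanishes for $m<j$, which proves (b).

Finally, $u_j$ is monic of degree $j$, so (b), (3) and (1) give

$$
\langle q_j,q_j\rangle=\frac{a_j\,\langle q_j,u_j\rangle}{(n+1)\cdots(n+j)}
=\frac1{R_j^2}\int_0^1L_j(t)\,a_jt^j\,dt
=\frac1{R_j^2}\int_0^1L_j(t)^2\,dt=\frac1{(2j+1)R_j^2}.
$$

This is (c). ∎

### Step 2. The upper bound in (2)

Use the grid $\{1,\dots,n\}$. Let $p$ have degree at most $d$ and satisfy $|p|\le1$ on the grid. Write $p=\sum_{j=0}^dc_jq_j$. By (b) and (c),

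$$
\sum_{j=0}^d\frac{|c_j|^2}{(2j+1)R_j^2}=\langle p,p\rangle\le1.
$$

For $x\in[1,n]$, property (a) and the Cauchy–Schwarz inequality now give

$$
|p(x)|\le\sum_{j=0}^d|c_j|\le\Big(\sum_{j=0}^d(2j+1)R_j^2\Big)^{1/2}\le(d+1)R_d.
$$

### Step 3. The lower bound in (2)

Use the grid $\{0,1,\dots,n-1\}$. Let $q=q_{d-1}$, and consider the real polynomial of degree $d$

$$
p(x)=x\,q(x).
$$

*The polynomial $p$ is small on the grid.* We have $p(0)=0$. For $1\le k\le n-1$, property (c) gives

$$
|p(k)|\le n\sqrt{n\langle q,q\rangle}=\frac{n^{3/2}}{\sqrt{2d-1}\,R_{d-1}}\le\frac{n^{3/2}}{\sqrt d\,R_{d-1}}.
$$

*It is not small at the point $1/d\in[0,n-1]$.* Let $z\in\mathbb C$ be a zero of $q$, and write $q(x)=(x-z)r(x)$. By (b),

$$
0=n\langle q,r\rangle=\sum_{k=1}^n(k-z)\,|r(k)|^2.
$$

Since $r\neq0$ and $\deg r<n$, the weights $|r(k)|^2$ are not all zero. So $z$ is a weighted average of $1,\dots,n$, and in particular $z$ is real and $z\ge1$. As $q(0)=1$, it follows that $q(x)=\prod_{i=1}^{d-1}(1-x/z_i)$ with every $z_i\ge1$. Therefore

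$$
p(1/d)\ge\frac1d\prod_{i=1}^{d-1}\Big(1-\frac1d\Big)\ge\frac1{e\,d}.
$$

Dividing the two estimates, we obtain

$$
B(n,d)\ge\frac{R_{d-1}}{e\sqrt d\;n^{3/2}}\ge\frac{R_{d-1}}{e\,n^2}.
$$

This proves (2), and with it Theorems 2 and 1. ∎

## 3. A uniform rate of convergence

The compactness argument of [7] gives no rate of convergence in Theorem 1. Theorem 2 gives the rate $O(n^{-1}\log n)$, uniformly in $\alpha$.

**Corollary.** *For all $n\ge2$ and all $\alpha\in(0,1)$,*

$$
\big|\log B(n,\lfloor\alpha n\rfloor)-nC(\alpha)\big|\le3\log n+2.
$$

*Proof.* Since $C'$ is nonnegative and increasing, the variation of $nC$ on any subinterval of $[0,1]$ of length at most $2/n$ is at most

$$
n\int_{1-2/n}^1C'(s)\,ds\le\frac n2\int_0^{2/n}\log\frac2u\,du=1+\log n.
$$

Let $d=\lfloor\alpha n\rfloor$. If $d\ge1$, both numbers $(d\pm1)/n$ lie in $[0,1]$ and within $2/n$ of $\alpha$, so the claim follows from Theorem 2. If $d=0$, then $B(n,0)=1$ and $\alpha<1/n$, so $0\le nC(\alpha)\le1+\log n$. ∎

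**Remark.** As a by-product, the method of [7] also identifies the limiting zero distribution of the extremal polynomials. That result is not part of Theorem 1, and we neither use nor reprove it.
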